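\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\hel}{\mathfrak H}
\newcommand{\dos}{\mathfrak d_S}
\newcommand{\vol}{\mathrm{Vol}}

\title{On the Hellinger accuracy of the NPMLE for Gaussian location mixtures: a short proof, with application to denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finite sample Hellinger bound of Saha and Guntuboyina for approximate Nonparametric Maximum Likelihood Estimators (NPMLEs) of Gaussian location mixtures on $\R^d$, in its full generality. By Poisson summation, every such mixture is nearly a combination of narrower Gaussians centered on one fixed lattice. Rounding the coefficients replaces the moment matching construction behind the earlier proofs, and H\"older's inequality handles the outlying observations. The same two steps, together with the Paley--Wiener theorem, prove their denoising bound in a slightly stronger form.
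\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Saha and Guntuboyina \cite{SG}, which bounds the Hellinger error of the Nonparametric Maximum Likelihood Estimator (NPMLE) of a Gaussian location mixture. It also gives a short proof of their second principal result, on empirical Bayes denoising.

Write $\phi_d$ for the $N(0,I_d)$ density and $\M$ for the set of densities
\[
f_G(x):=\int\phi_d(x-\theta)\,dG(\theta),\qquad G\text{ a probability measure on }\R^d.
\]
An NPMLE \cite{KW} based on $X_1,\dots,X_n$, where $n\ge2$, is a maximizer of $\prod_i f(X_i)$ over $f\in\M$. The loss is $\hel^2(f,g):=\int(\sqrt f-\sqrt g)^2$. Theorem 2.1 of \cite{SG} bounds this loss in terms of how well the true mixing measure is concentrated near an arbitrary compact set. It allows heavy tails, data that are not identically distributed, and approximate maximizers. Our proof keeps all of these features, and the same powers of $\log n$.

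Bounds of this type go back to Ghosal and van der Vaart \cite{GV} and Zhang \cite{Zhang} for $d=1$. Their main difficulty is to cover $\M$ by few functions. In \cite{SG}, space is cut into cells, and a Taylor expansion shows that matching the moments of $G$ on each cell nearly preserves $f_G$. Carath\'eodory's theorem then supplies a discrete measure with these moments, and its atoms and its weights are discretized in turn. Moment matching is also used in \cite{SGS} and \cite{HJiang}. Ma, Wu and Yang \cite{MWY} shorten the univariate likelihood argument, again starting from approximation by finite mixtures.

Recently Hundrieser and Manole \cite{HM} for $d=1$, and Wang and Li \cite{WL} for all $d$, obtained the sharp rate $(\log n)^d/n$ for the exact NPMLE, given i.i.d.\ data and a sub-Gaussian mixing measure. This gains a factor $\log n$ over \cite{SG} in that case, by finer arguments based on bracketing classes of polynomials. These rates do not imply the general theorem, and we do not recover them.

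Our approach does not discretize $G$. We split the noise into two halves, $\phi_d=\psi*\psi$, and replace the outer convolution in $f_G=\psi*(\psi*G)$ by a Riemann sum with mesh $(2\log n)^{-1/2}$. The error is $O(n^{-5})$, uniformly in $x$ and $G$. The nodes do not depend on $G$, so a cover is obtained just by rounding the values of $\psi*G$ at the nodes.

The accuracy of Gaussian lattice sums is classical. It underlies the approximate approximations of Maz'ya and Schmidt \cite{MS} and the smoothing and convolution theorems for discrete Gaussians \cite{MR,Peikert}. Gaussian mixtures on a grid appear also in \cite{NR,KK}, and counting functions by their rounded samples goes back to Kolmogorov and Tikhomirov \cite{KT}. We have not seen this device used to analyze the NPMLE. From the earlier proofs we keep the union bound for square roots of likelihood ratios \cite{WS,Zhang}, and the idea \cite{Zhang,SG} of treating outlying observations through a moment of order $1/\log n$.

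The denoising theorem needs, in addition, a comparison between scores and Hellinger distance. Jiang and Zhang \cite{JZ} proved one by a recursion over derivatives of growing order, which \cite{SG} extends to $\R^d$. Chen and Wu \cite{CW} replace the recursion by polynomial approximation and Bernstein inequalities, and get sharper bounds for univariate priors with compact support or exponential tails. We need arbitrary priors on $\R^d$. Our argument is in the same spirit as theirs, with a frequency cutoff for $\sqrt{f+\rho}-\sqrt{g+\rho}$ in place of polynomials.

Sections \ref{sec:hel} and \ref{sec:den} state the results, and Section \ref{sec:ideas} states the three lemmas behind them. Appendix \ref{app:hel} contains the whole proof of the main theorem. Appendix \ref{app:den} concerns only denoising. Apart from textbook tools, the first uses the Poisson summation formula and the second also uses the Paley--Wiener theorem for a strip. No result about mixtures or empirical processes is assumed.

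\section{Hellinger Accuracy of Approximate NPMLEs}\label{sec:hel}

Throughout, $X_1,\dots,X_n$ are independent and $X_i$ has density $f_{G_i}$. Put $\bar G_n:=n^{-1}\sum_iG_i$ and $\bar f:=f_{\bar G_n}$. Fix a nonempty compact set $S\subseteq\R^d$ and a number $M\ge\sqrt{10\log n}$, and let
\[
\dos(x):=\inf_{u\in S}\|x-u\|,\qquad S^r:=\{x:\dos(x)\le r\},\qquad \mu_p:=\Big(\int\dos^{\,p}\,d\bar G_n\Big)^{1/p}.
\]
The rate $\epsilon_n=\epsilon_n(M,S,\bar G_n)$ of \cite{SG} is given by
\begin{equation}\label{rate}
\epsilon_n^2:=\vol(S^1)\frac{M^d}{n}(\log n)^{d/2+1}+\tau\log n,
\qquad
\tau:=\inf_{p\ge\frac{d+1}{2\log n}}\Big(\frac{2\mu_p}{M}\Big)^p .
\end{equation}
We assume $\tau<\infty$, since otherwise there is nothing to prove. As in \cite{SG}, estimators take their values in $\M$.

\begin{theorem}[{\cite[Theorem 2.1]{SG}}]\label{main}
There is a constant $C_d>0$, depending only on $d$, with the following property. Let $0<\beta\le\alpha<1$ and $\kappa:=\min(1-\alpha,\beta)$. If an estimator $\hat f_n$ satisfies
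\begin{equation}\label{approx}
\prod_{i=1}^n\frac{\hat f_n(X_i)}{\bar f(X_i)}\ge\exp\Big[\frac{C_d(\beta-\alpha)}{\kappa}\,n\epsilon_n^2\Big],
\end{equation}
then, for all $t\ge1$,
\begin{equation}\label{concl}
\mathbb P\Big\{\hel(\hat f_n,\bar f)\ge t\epsilon_n\sqrt{C_d/\kappa}\Big\}\le2n^{-t^2},
\qquad\text{and}\qquad
\E\,\hel^2(\hat f_n,\bar f)\le\frac{4C_d}{\kappa}\,\epsilon_n^2 .
\end{equation}
\end{theorem}

An exact NPMLE satisfies \eqref{approx} with $\alpha=\beta=1/2$. If $\bar G_n$ has $k$ support points, for instance, taking $S$ to be its support and $M=\sqrt{10\log n}$ gives risk of order $k(\log n)^{d+1}/n$.

We deduce the theorem from an inequality that involves neither an estimator nor $\alpha$ and $\beta$. Inequalities of this form are familiar from minimum complexity estimation \cite{BC}.

\begin{proposition}\label{unif}
There is a constant $C_d>0$, depending only on $d$, such that for each $t\ge1$, with probability at least $1-2n^{-t^2}$,
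\begin{equation}\label{unif.eq}
\hel^2(f,\bar f)+\frac1n\sum_{i=1}^n\log\frac{f(X_i)}{\bar f(X_i)}\le C_d\,t^2\epsilon_n^2\qquad\text{for all }f\in\M .
\end{equation}
\end{proposition}

\section{Application to Denoising}\label{sec:den}

Let $\hat f_n$ be an NPMLE. Tweedie's formula expresses the empirical Bayes estimates, and the Oracle Bayes estimates under the prior $\bar G_n$, as
\[
\hat\theta_i:=X_i+\nabla\log\hat f_n(X_i),\qquad \hat\theta_i^*:=X_i+\nabla\log\bar f(X_i).
\]

\begin{theorem}\label{den}
In the setting of Section \ref{sec:hel}, there is a constant $C_d$, depending only on $d$, such that
\[
\mathfrak R_n:=\E\Big[\frac1n\sum_{i=1}^n\|\hat\theta_i-\hat\theta_i^*\|^2\Big]\le C_d\,\epsilon_n^2(\log n)^3 .
\]
\end{theorem}

Taking $G_i=\delta_{\theta_i}$ gives Theorem 3.1 of \cite{SG}. Taking $G_i=N(\theta_i,\Sigma_i-I_d)$, where $I_d\preceq\Sigma_i\preceq\sigma_{\max}^2I_d$, gives their heteroscedastic Theorem 3.5. The bound stated there is $C_d\sigma^2_{\max}\epsilon_n^2(\log n)^{\max(d/2-1,3)}$. Thus Theorem \ref{den} removes the factor $\sigma_{\max}^2$ and lowers the exponent when $d>8$.

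\section{Proof Ideas}\label{sec:ideas}

From now on the constants in $\lesssim$ and $O(\cdot)$ depend only on $d$. We write
\[
L:=\log n,\qquad A:=S^M,\qquad D:=\frac{n\epsilon_n^2}{L}=\vol(S^1)M^dL^{d/2}+n\tau .
\]
Since $L\ge\log2$ and $S^1$ contains a unit ball, we have $1\lesssim L\lesssim D$.

\subsection{Overview for Theorem \ref{main}}

Up to constants, the first term of $D$ bounds the number of lattice nodes near $S$, and $D$ also bounds the expected number of observations outside $A$. Each node and each such observation costs about $L$ in log-likelihood, for a total of $LD=n\epsilon_n^2$. The next two lemmas make this precise.

\begin{lemma}\label{cover}
There are a finite set $\F\subset\M$ with $\log|\F|\lesssim LD$ and a number $\eta\lesssim n^{-5}$ such that every $f\in\M$ satisfies $\sup_{S^{2M}}|f-g|\le\eta$ for some $g\in\F$.
\end{lemma}

Outside $A$ we use only $f/\bar f\le1/\bar f$. This bound does not involve $f$, and one integral controls it.

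\begin{lemma}\label{tail}
With $\lambda:=1/(4dL)$, we have $\int_{A^c}\bar f\le\int_{A^c}\bar f^{\,1-\lambda}\lesssim D/n$.
\end{lemma}

Lemma \ref{cover} takes the place of Theorem 4.1 and Appendix D of \cite{SG}. Lemma \ref{tail} takes the place of their polynomially decaying envelope, the estimate of its integral, and their product moment inequality (Lemma 4.2 there).

\subsection{Overview for Theorem \ref{den}}

As in \cite{JZ,SG}, we regularize the score, pass to a finite cover, and compare scores with Hellinger distance. We regularize by addition rather than by a maximum, which preserves analyticity:
\[
s_f:=\frac{\nabla f}{f+\rho},\qquad\rho:=n^{-2}.
\]
The following analogue of \cite[Theorem 3]{JZ} and \cite[Theorem E.1]{SG} then has a direct Fourier proof.

\begin{lemma}\label{score}
For all $f,g\in\M$, we have $\int\|s_f-s_g\|^2g\lesssim L^3\big(\hel^2(f,g)+1/n\big)$.
\end{lemma}

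The remaining steps reuse the first two lemmas. Lemma \ref{tail} bounds the cost of regularizing, and Lemma \ref{cover} lets us replace sample averages by integrals.

\appendix

\section{Proofs for Section \ref{sec:hel}}\label{app:hel}

Write $Pu:=\int u\bar f$, $P(B):=\int_B\bar f$ and $P_nu:=n^{-1}\sum_iu(X_i)$. Note that $0<f<1$ for all $f\in\M$. We use two elementary facts.

\medskip
\noindent\textbf{1.} Let $\mathcal U$ be a finite set of positive $P$-integrable functions and let $\gamma>0$. With probability at least $1-e^{-\gamma}$,
\begin{equation}\label{markov}
P_n\log u\le P(u-1)+\frac{\log|\mathcal U|+\gamma}{n}\qquad\text{for all }u\in\mathcal U .
\end{equation}
This is Markov's inequality and a union bound, because $\E\prod_iu(X_i)\le\prod_ie^{\E u(X_i)-1}=e^{nP(u-1)}$.

\medskip
\noindent\textbf{2.} For $r\ge M$,
\begin{equation}\label{volume}
\vol(S^r)\le(r+2)^d\,\vol(S^1)\lesssim(r/M)^dL^{-d/2}D .
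\end{equation}
Indeed, take a maximal subset of $S$ whose points are more than $2$ apart. The unit balls about these points are disjoint and lie in $S^1$, while the balls of radius $r+2$ cover $S^r$.

\subsection{Proofs of Proposition \ref{unif} and Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{unif}]
Take $\F$, $\eta$ and $\lambda$ from Lemmas \ref{cover} and \ref{tail}. For $g\in\F$ put
\[
u_g:=\sqrt{(g+\eta)/\bar f}\;\mathbf 1_A+\mathbf 1_{A^c},\qquad\text{and let}\qquad w:=\mathbf 1_A+\bar f^{-\lambda}\mathbf 1_{A^c}.
\]
Given $f\in\M$, choose $g\in\F$ with $f\le g+\eta\le f+2\eta$ on $A$. Since $f<1$, we have everywhere
\begin{equation}\label{split}
\log(f/\bar f)\le2\log u_g+\lambda^{-1}\log w .
\end{equation}
By Lemma \ref{tail}, both $P(w-1)$ and $P(A^c)$ are $O(D/n)$. By $\sqrt{f+2\eta}\le\sqrt f+\sqrt{2\eta}$, the Cauchy--Schwarz inequality and \eqref{volume},
\[
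P(u_g-1)\le\int\sqrt{f\bar f}-1+\sqrt{2\eta\vol(A)}+P(A^c)=-\tfrac12\hel^2(f,\bar f)+O(D/n).
\]
Apply \eqref{markov} with $\gamma=t^2L$, once to $\{u_g:g\in\F\}$ and once to $\{w\}$. By \eqref{split}, with probability at least $1-2n^{-t^2}$, every $f\in\M$ satisfies
\[
\hel^2(f,\bar f)+P_n\log(f/\bar f)\lesssim\frac{D+\log|\F|+t^2L}{n}+\frac{D+t^2L}{\lambda n}\lesssim\frac{t^2LD}{n}=t^2\epsilon_n^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C_d$ from Proposition \ref{unif} and let $Y:=\kappa\,\hel^2(\hat f_n,\bar f)/(C_d\epsilon_n^2)$. As $\kappa\le\beta$ and $t\ge1$, inequalities \eqref{unif.eq} and \eqref{approx} together give
\[
Y\le\kappa t^2+\alpha-\beta\le\alpha t^2<t^2 .
\]
Hence $\mathbb P\{Y\ge t^2\}\le2n^{-t^2}$ for all $t\ge1$, and $\E Y\le1+\int_1^\infty2n^{-y}\,dy=1+2/(nL)\le4$. These are the two assertions in \eqref{concl}.
\end{proof}

\subsection{Proof of Lemma \ref{cover}}

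Let $h:=(2L)^{-1/2}<1$ and $\psi(x):=\pi^{-d/2}e^{-\|x\|^2}$. Completing the square gives
\[
\psi(x-z)\psi(z-\theta)=\phi_d(x-\theta)F(z),
\]
where $F$ is the $N(m,I_d/4)$ density with $m=(x+\theta)/2$. The Poisson summation formula, valid for every Schwartz function, is the first equality in
\[
h^d\sum_{z\in h\Z^d}F(z)=\sum_{k\in\Z^d}\int F(z)e^{2\pi i\langle k,z\rangle/h}\,dz
=\sum_{k\in\Z^d}n^{-\pi^2\|k\|^2}e^{2\pi i\langle k,m\rangle/h}=1+O(n^{-5}).
\]
The last step uses $n^{-\pi^2\|k\|^2}\le n^{-5}2^{-\|k\|^2}$ for $k\ne0$. Multiply by $\phi_d(x-\theta)$ and integrate against $G$. Uniformly in $x$ and $G$, we get
\begin{equation}\label{lattice}
f_G(x)=h^d\sum_{z\in h\Z^d}a_G(z)\,\psi(x-z)+O(n^{-5}),\qquad a_G(z):=\int\psi(z-\theta)\,dG(\theta)\in(0,1).
\end{equation}

Let $\Lambda:=h\Z^d\cap S^{3M}$. The open balls of radius $h/2$ about its points are disjoint and lie in $S^{4M}$, so $|\Lambda|\lesssim D$ by \eqref{volume}. Give each $G$ the label $(\lfloor n^5a_G(z)\rfloor)_{z\in\Lambda}$, and form $\F$ by choosing one $f_G$ for each label that occurs. Then $\log|\F|\le5L|\Lambda|\lesssim LD$.

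If $G$ and $G'$ have the same label and $x\in S^{2M}$, then
\[
|a_G(z)-a_{G'}(z)|\le n^{-5}e^{\|x-z\|^2/2}\qquad\text{for all }z\in h\Z^d .
\]
For $z\in\Lambda$ this holds because the labels agree. For $z\notin\Lambda$ we have $\|x-z\|^2\ge M^2\ge10L$, so the right side is at least $1$. Therefore \eqref{lattice} gives
\[
|f_G(x)-f_{G'}(x)|\lesssim n^{-5}\Big(1+h^d\sum_{z\in h\Z^d}e^{-\|x-z\|^2/2}\Big)\le n^{-5}\big(1+(2h+\sqrt{2\pi})^d\big),
\]
where the sum is compared with an integral in each coordinate. \qed

\subsection{Proof of Lemma \ref{tail}}

The first inequality holds because $\bar f<1$. For the second, split $A^c$ into the shells $A_j:=S^{r_{j+1}}\setminus S^{r_j}$, where $r_j:=n^jM$ and $j\ge0$.

The density $\bar f$ is that of $\theta+Z$, for independent $\theta\sim\bar G_n$ and $Z\sim N(0,I_d)$. If $\theta+Z\in A_j$, then $\dos(\theta)$ or $\|Z\|$ exceeds $r_j/2$. Markov's inequality and $\E e^{2\|Z\|^2/5}=5^{d/2}$ give
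\[
P(A_j)\le n^{-jp}(2\mu_p/M)^p+5^{d/2}e^{-r_j^2/10}.
\]
Every $p$ allowed in \eqref{rate} is at least $1/L$, so $n^{-jp}\le e^{-j}$. Also $r_j^2/10\ge4^jL\ge L+j$. Taking the infimum over $p$, and using \eqref{volume} for the volume, we obtain
\[
P(A_j)\lesssim e^{-j}\Big(\tau+\frac1n\Big)\lesssim e^{-j}\,\frac Dn,\qquad\vol(A_j)\lesssim n^{(j+1)d}D\le n^{(j+2)d}\,\frac Dn .
\]
Since $\lambda<1/2$ and $n^{d\lambda}=e^{1/4}$, H\"older's inequality yields
\[
\int_{A^c}\bar f^{\,1-\lambda}\le\sum_{j\ge0}P(A_j)^{1-\lambda}\vol(A_j)^\lambda\lesssim\frac Dn\sum_{j\ge0}e^{-j/2+(j+2)/4}\lesssim\frac Dn .
\]
This proves the lemma and completes the proof of Theorem \ref{main}. \qed

\section{Proofs for Section \ref{sec:den}}\label{app:den}

We first rederive a pointwise bound of Jiang and Zhang \cite[Lemma A.1]{JZ}. For $f=f_G$, the vector $\nabla\log f(x)$ is the mean of $\theta-x$ under the posterior $\phi_d(x-\theta)\,dG(\theta)/f(x)$. The posterior mean of $e^{\|\theta-x\|^2/2}$ equals $(2\pi)^{-d/2}/f(x)$. So Jensen's inequality gives
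\begin{equation}\label{jensen}
\|\nabla\log f\|^2\le2\log(1/f).
\end{equation}
Since $\log(1/f)\le2L+\rho/f$, it follows that $\|\nabla f\|^2/(f(f+\rho))\le4L+2\le7L$. Hence
\begin{equation}\label{point}
\|s_f\|^2\le7L,\qquad\|\nabla\log f-s_f\|^2=\Big(\frac{\rho}{f+\rho}\Big)^2\|\nabla\log f\|^2\le\frac{7L\rho}{f}.
\end{equation}

\subsection{Proof of Theorem \ref{den}}

Put $q_f:=\|s_f-s_{\bar f}\|^2$, so that $0\le q_f\le28L$.

\medskip
\noindent\textbf{Regularizing the scores.} Moving $\hat f_n$ toward $\phi_d(\cdot-X_i)$ along a segment cannot increase the likelihood. Differentiating gives $\sum_k\phi_d(X_k-X_i)/\hat f_n(X_k)\le n$, and so $\hat f_n(X_i)\ge\phi_d(0)/n$, as observed in \cite{SG}. By \eqref{point},
\[
P_n\|\nabla\log\hat f_n-s_{\hat f_n}\|^2\lesssim L/n\lesssim\epsilon_n^2 .
\]
For $\bar f$, use \eqref{point} on $A$. On $A^c$ use \eqref{jensen} and $\log(1/\bar f)\le\bar f^{-\lambda}/\lambda$. By \eqref{volume} and Lemma \ref{tail},
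\[
P\|\nabla\log\bar f-s_{\bar f}\|^2\le7L\rho\,\vol(A)+\frac2\lambda\int_{A^c}\bar f^{\,1-\lambda}\lesssim\epsilon_n^2 .
\]
Since $\E P_nu=Pu$ for non-random $u$, these two bounds give
\begin{equation}\label{reduce}
\mathfrak R_n\lesssim\epsilon_n^2+\E P_nq_{\hat f_n}.
\end{equation}

\noindent\textbf{Passing from $P_n$ to $P$.} Given $f\in\M$, take $g\in\F$ as in Lemma \ref{cover}. Second partial derivatives of members of $\M$ are bounded by $1$ in absolute value. Taylor's formula with step $n^{-5/2}<M$ in each coordinate direction therefore gives $\|\nabla f-\nabla g\|\lesssim n^{-5/2}$ on $A$. On $A$ we insert this in
\[
s_f-s_g=\frac{\nabla f-\nabla g+(g-f)s_g}{f+\rho},
\]
and on $A^c$ we use only \eqref{point}. For a suitable $C_d$ we find
\[
\|s_f-s_g\|^2\le b:=C_d/n+28L\,\mathbf 1_{A^c},
\]
and $Pb\lesssim\epsilon_n^2$ by Lemma \ref{tail}.

Let $W:=\max_{g\in\F}(P_nq_g-2Pq_g)$. Apply \eqref{markov} to the functions $\exp(q_g/(28L))$, using $e^y-1\le2y$ on $[0,1]$. It shows that $W\le28L(\log|\F|+\gamma)/n$ with probability at least $1-e^{-\gamma}$, for every $\gamma>0$. Thus $\E W\le28L(\log|\F|+1)/n\lesssim L\epsilon_n^2$.

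Since $q_f\le2q_g+2b$ and $q_g\le2q_f+2b$, every $f\in\M$ satisfies
\[
P_nq_f\le4Pq_g+2W+2P_nb\le8Pq_f+8Pb+2W+2P_nb .
\]
Take $f=\hat f_n$. By \eqref{reduce}, Lemma \ref{score} and Theorem \ref{main},
\[
\mathfrak R_n\lesssim L\epsilon_n^2+\E Pq_{\hat f_n}\lesssim L\epsilon_n^2+L^3\big(\E\,\hel^2(\hat f_n,\bar f)+1/n\big)\lesssim L^3\epsilon_n^2,
\]
as required. \qed

\subsection{Proof of Lemma \ref{score}}

Let $u:=\sqrt{f+\rho}-\sqrt{g+\rho}$. Then $|u|\le|\sqrt f-\sqrt g|$ and $\sqrt{g+\rho}\,(s_f-s_g)=2\nabla u-us_f$. By \eqref{point},
\[
\int\|s_f-s_g\|^2g\le8\int\|\nabla u\|^2+14L\,\hel^2(f,g).
\]
It is therefore enough to show that, for each coordinate $j$,
\begin{equation}\label{bern}
\int(\partial_ju)^2\le2L^3\int u^2+\frac{16L}{n}.
\end{equation}

Again let $h=(2L)^{-1/2}<1$. The density $f=f_G$ extends to an entire function of $x_j$, with
\[
f(x+iye_j)=e^{y^2/2}\int e^{-iy(x_j-\theta_j)}\phi_d(x-\theta)\,dG(\theta).
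\]
Let $|y|<h$, so that $e^{y^2/2}<2$. The integrand has negative real part only when $|x_j-\theta_j|>\pi/(2h)$, and then $\phi_d(x-\theta)\le(2\pi)^{-1/2}n^{-\pi^2/4}<\rho/2$. Hence
\[
\operatorname{Re}f(x+iye_j)>-\rho,\qquad|f(x+iye_j)|\le2f(x),
\]
and the same holds for $g$. With principal square roots, $u$ is thus holomorphic in $x_j$ on the strip $|y|<h$. The two roots $\zeta_1,\zeta_2$ that define $u$ have arguments in $(-\pi/4,\pi/4)$, so $|\zeta_1-\zeta_2|\le|\zeta_1+\zeta_2|$. This gives
\begin{equation}\label{strip}
|u(x+iye_j)|^2\le|\zeta_1^2-\zeta_2^2|\le2f(x)+2g(x).
\end{equation}

We now use the Paley--Wiener theorem for a strip \cite[Chapter I]{PW}. It states that if $v$ is holomorphic on $\{t+iy:|y|<h\}$ and $\int|v(t+iy)|^2dt\le B$ for all $|y|<h$, then the unitary Fourier transform of $v(\cdot+iy)$ is $e^{-y\xi}\hat v(\xi)$. Using Plancherel's identity and letting $y\to\pm h$, we get $\int e^{2h|\xi|}|\hat v(\xi)|^2d\xi\le2B$.

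If $h|\xi|\le L$, then $\xi^2\le2L^3$. Otherwise $\xi^2=2L(h\xi)^2\le2Le^{h|\xi|}\le(2L/n)e^{2h|\xi|}$. Consequently
\[
\int|v'|^2=\int\xi^2|\hat v(\xi)|^2\,d\xi\le2L^3\int|v|^2+\frac{4LB}{n}.
\]
By \eqref{strip}, this applies to $u$ on each line parallel to $e_j$, with $B=2\int(f+g)\,dx_j$. Integrating over the other coordinates gives \eqref{bern}. \qed

\end{document}
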